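\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\begin{center}
{\bf Three foliations suffice for the rigidity of\\
the standard action of $SL(2,\Z)$ on $\T^2$}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction}

An integer matrix of determinant one defines an automorphism of the torus
$\T^2=\R^2/\Z^2$, and these automorphisms make up the standard action of
$SL(2,\Z)$. A topological conjugacy between one hyperbolic automorphism and
an Anosov diffeomorphism is usually not smooth. Cawley \cite{C} discovered
that a conjugacy serving two independent automorphisms at once must be
smooth. Gorodnik, Hitchman and Spatzier \cite{GHS} later proved smoothness
of conjugacies for perturbations of Zariski dense subgroups of $SL(d,\Z)$,
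and Brown and Shi \cite{BS} obtained simultaneous linearization of
perturbations from a condition on Lyapunov exponents. This paper gives a
short proof of Cawley's theorem, in which the action is only $C^{1+\alpha}$
and need not be close to the standard one.

\begin{thm}[Cawley]
Suppose that a subgroup $\Gamma$ of $SL(2,\Z)$ has two hyperbolic elements
with no eigenline in common. For every $0<\alpha<1$, the $C^{1+\alpha}$
Teichm\"uller space of the standard action of $\Gamma$ on $\T^2$ is a single
point.
\end{thm}

\noindent This applies in particular to $\Gamma=SL(2,\Z)$. The second
hyperbolic element is needed only to supply a third family of curves, and
what we prove is:

\begin{thm}
Let $A\in SL(2,\Z)$ be hyperbolic, and let $h:\T^2\to N$ be a homeomorphism
such that $f=hAh^{-1}$ is a $C^{1+\alpha}$ Anosov diffeomorphism. Let
$w\neq0$ be a vector which is not an eigenvector of $A$. If $h$ carries the
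lines parallel to $w$ to $C^1$ curves tangent to a continuous line field,
then $h$ is a $C^1$ diffeomorphism.
\end{thm}

The proof in \cite{C} starts from the classical smoothness of the Anosov
foliations of both elements, and has three further steps. It shows that the
four foliations are everywhere pairwise transverse, that the conjugated
translations along a leaf are smooth because they factor into holonomies,
and that the translation pseudogroup is rigid. We replace these steps by one
use of the mean value theorem and one integration. In a foliation chart for
$f$ the conjugacy has the form $(\phi(x),\psi(y))$. If $m$ is the slope of
the third family of curves, we find that
\begin{equation}\label{formula}
\phi'(x)=\frac{\psi(d)-\psi(c)}{\int_c^d m(x,y)\,dy}.
\end{equation}
It is enough to know this on one small rectangle, so tangencies elsewhere
never have to be excluded. The holonomy of the third family is not used.

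\bigskip

\noindent{\bf Sources of the ideas.} The foliation chart, and the idea of
bringing in a foliation of the second element, come from \cite{C}. The
closest local result is Dufour's theorem that a homeomorphism between
nonsingular $C^\infty$ planar 3-webs is smooth; see
\cite[Theorem 4.2]{DK}. Proposition 1 below is a low regularity variant,
with one web linear. Conjugacies of Anosov flows that preserve an extra
smooth foliation are studied in \cite[\S5.1]{GS}. Gaining a derivative by
integrating in another variable is an old device in the theory of functional
equations \cite{Ac}. Spreading the smoothness of a conjugacy from a small
set is also familiar \cite{FP}, and we do it by the density of the leaves,
as in \cite{GR}.

\section{Marked Anosov actions}

We use the definitions of \cite{C}. A {\em marked Anosov action} modeled on
the standard action of $\Gamma$ is given by a $C^{1+\alpha}$ surface $N$ and
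a homeomorphism $h:\T^2\to N$ such that, for each $\gamma\in\Gamma$, the map
$h\gamma h^{-1}$ is a $C^{1+\alpha}$ diffeomorphism, Anosov whenever
$\gamma$ is hyperbolic. The Teichm\"uller space is obtained by identifying
$h_1$ with $h_2$ when $h_2h_1^{-1}$ is a $C^1$ diffeomorphism. Thus
Theorem 1 asserts that every marking $h$ is a $C^1$ diffeomorphism.

Say that a path {\em follows} a line field $E$ if, after a homeomorphic
change of parameter, it is $C^1$ with nonzero velocity lying in $E$. The
last hypothesis of Theorem 2 means that the paths $t\mapsto h(p+tw)$ all
follow one continuous line field.

Let $f=hAh^{-1}$ be a $C^{1+\alpha}$ Anosov diffeomorphism, with $A$
hyperbolic, and let $E^u$ and $E^s$ be its unstable and stable line fields.
Only two facts are quoted, both from the basic theory
\cite[\S\S6.2, 6.4, 19.1]{KH}.
\begin{itemize}
\item[(a)] (Stable manifold theorem.) For small $\delta>0$, the points whose
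backward orbits stay within $\delta$ of that of a given point lie on an
embedded $C^1$ arc tangent to $E^u$. The same holds for forward orbits and
$E^s$.
\item[(b)] The fields $E^u$, $E^s$ and the conjugacy $h$ are H\"older
continuous.
\end{itemize}
By (a) and the uniform continuity of $h$, the image of a line in the
expanding direction of $A$ follows $E^u$, and the image of a line in the
contracting direction follows $E^s$.

Theorem 1 is therefore a case of Theorem 2: take for $A$ the first
hyperbolic element, and for $w$ an expanding eigenvector of the second.

\section{The main argument}

We prove Theorem 2, postponing one lemma and one proposition. Replacing $A$
by $A^2$, we may assume that its eigenvalues are $\lambda>1$ and
$\lambda^{-1}$. Write $w=u+s$, with $Au=\lambda u$ and $As=\lambda^{-1}s$.
Neither $u$ nor $s$ is zero. Define $H:\R^2\to N$ by
\[
H(x,y)=h(xu+ys \bmod \Z^2).
\]
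This map is periodic under the lattice
$\Lambda=\{(a,b):au+bs\in\Z^2\}$. The eigenlines of $A$ contain no nonzero
integer vector. Hence $\Lambda$ projects injectively to each coordinate
axis, and its projections, being of rank two, are dense in $\R$.

The lemma is the classical foliation chart, which exists for every
$C^{1+\alpha}$ Anosov diffeomorphism of the torus. It makes no use of the
third family of curves.

\begin{lem}
There are continuous, strictly increasing functions $\phi,\psi:\R\to\R$ such
that $H=\Phi\circ K$, where $K(x,y)=(\phi(x),\psi(y))$ and
$\Phi:K(\R^2)\to N$ is a $C^1$ local diffeomorphism.
\end{lem}

\noindent The proposition belongs to calculus.

\begin{prop}
Let $K(x,y)=(\phi(x),\psi(y))$, with $\phi,\psi:\R\to\R$ continuous and
strictly increasing. Suppose that the paths $t\mapsto K(x+t,y+t)$ all follow
a continuous line field $L$ on $K(\R^2)$. Then each of $\phi$ and $\psi$ is
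$C^1$, with nonzero derivative, on some open interval.
\end{prop}

\noindent{\bf Proof of Theorem 2, assuming Lemma 1 and Proposition 1.}
Let $U$ be the open set of points near which $\phi$ is $C^1$ with nonzero
derivative, and let $V$ be the corresponding set for $\psi$. Since $w=u+s$,
the paths $t\mapsto H(x+t,y+t)$ follow a continuous line field on $N$.
Pulling this field back by $\Phi$ and applying Proposition 1, we see that
$U$ and $V$ are nonempty.

By Lemma 1, $U\times V$ is exactly the set of points near which $H$ is a
$C^1$ diffeomorphism. It is therefore invariant under $\Lambda$. So each of
$U$ and $V$ is a nonempty open subset of $\R$ invariant under a dense group
of translations, and $U=V=\R$. The homeomorphism $h$ is thus a $C^1$
diffeomorphism. \hfill$\Box$

\bigskip

\noindent{\bf Remark.} In Theorem 1 the second element $B$ need only act by
a $C^1$ diffeomorphism $g=hBh^{-1}$, Anosov or not. Indeed, $B$ takes some
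eigenvector of $A$ to a vector $w$ that is not an eigenvector of $A$, since
otherwise $B^2$ would fix both eigenlines of $A$. The images of the lines
parallel to $w$ follow $Dg(E^u)$ or $Dg(E^s)$, so Theorem 2 applies.

\section{The slope determines the derivative}

{\bf Proof of Proposition 1.} The field $L$ is not everywhere horizontal,
because $\psi$ is not constant, and it is not everywhere vertical, because
$\phi$ is not constant. As $K(\R^2)$ is connected, $L$ is somewhere neither
horizontal nor vertical. So on some open rectangle $I\times J$ the slope
$m(x,y)$ of $L$ at $K(x,y)$ is finite, continuous and nowhere zero.

Fix $x\in I$ and $c<d$ in $J$. For small $t\ne0$ and all $y\in[c,d]$, the
image of the diagonal segment from $(x,y)$ to $(x+t,y+t)$ is the graph of a
$C^1$ function. By the mean value theorem,
\[
\frac{\psi(y+t)-\psi(y)}{\phi(x+t)-\phi(x)}=m(x+\theta t,\,y+\theta t)
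\quad\mbox{for some }\theta\in(0,1).
\]
As $t\to0$, the left side therefore tends to $m(x,y)$, uniformly in
$y\in[c,d]$. Integration in $y$ gives
\[
\frac{t}{\phi(x+t)-\phi(x)}
\left(\frac1t\int_d^{d+t}\psi-\frac1t\int_c^{c+t}\psi\right)
\longrightarrow\int_c^d m(x,y)\,dy .
\]
The expression in parentheses tends to $\psi(d)-\psi(c)>0$. The integral on
the right is nonzero, since $m$ has constant sign. Hence $\phi'(x)$ exists
and is given by (\ref{formula}), which shows that it is continuous and
nonzero on $I$. Exchanging the coordinates gives the same conclusion for
$\psi$ on $J$. \hfill$\Box$

\section{The foliation chart is smooth}

Lemma 1 expresses the smoothness of codimension-one holonomy (see
\cite{PR}), which is taken as known in \cite{C}. To keep the paper
self-contained we derive it from (a) and (b), by the usual distortion
estimate.

\bigskip

\noindent{\bf Proof of Lemma 1.} Fix a H\"older Riemannian metric on $N$.
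The paths $H(\cdot,y)$ follow $E^u$. Let $\ell(I,y)$ be the length of such a
path over a compact interval $I$, and let $e(x,y)$ be its unit tangent in
the direction of increasing $x$. Both depend continuously on their
arguments: in a chart where $E^u$ is nowhere vertical, these paths are
graphs whose slope is a continuous function of position, so uniform
convergence of the paths implies convergence of their tangents.

Let $\phi(x)$ be the signed length of $H(\cdot,0)$ from $0$ to $x$, let
$\psi(y)$ be that of $H(0,\cdot)$ from $0$ to $y$, and put
$\Phi=H\circ K^{-1}$. By (b), the periodic function
$j=\log\|Df|_{E^u}\|\circ H$ satisfies $|j(p)-j(q)|\le C|p-q|^\beta$ for
some $C,\beta>0$. So the series
\[
r(x,y)=\sum_{k\ge0}\bigl(j(\lambda^kx,0)-j(\lambda^kx,\lambda^{-k}y)\bigr)
\]
converges locally uniformly, and $r$ is continuous. We claim that for each
$(x,y)$,
\begin{equation}\label{ratio}
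\frac{\ell(I,y)}{\ell(I,0)}\longrightarrow\exp r(x,y)
\qquad\mbox{as } |I|\to0 \mbox{ with } x\in I.
\end{equation}

Fix $\epsilon>0$. When $0<|I|<\epsilon$, choose $n$ with
$\epsilon\le\lambda^n|I|<\lambda\epsilon$. Since
$fH(x,z)=H(\lambda x,\lambda^{-1}z)$, the chain rule and the mean value
theorem for integrals give, for each $z$, a point $x'\in I$ with
\[
\log\ell(\lambda^nI,\lambda^{-n}z)
=\log\ell(I,z)+\sum_{k=0}^{n-1}j(\lambda^kx',\lambda^{-k}z).
\]
Replacing $x'$ by $x$ changes the sum by at most
$C\epsilon^\beta/(1-\lambda^{-\beta})$. Subtracting the cases $z=y$ and
$z=0$, we obtain
\[
\log\frac{\ell(I,y)}{\ell(I,0)}
=\log\frac{\ell(\lambda^nI,\lambda^{-n}y)}{\ell(\lambda^nI,0)}
+r_n(x,y)+O(\epsilon^\beta),
\]
where $r_n$ is the sum of the first $n$ terms of $r$. As $|I|\to0$ we have
$n\to\infty$. The first term on the right then tends to zero, because by
periodicity $\log\ell([a,a+t],z)$ is uniformly continuous for
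$(a,z)\in\R^2$ and $\epsilon\le t\le\lambda\epsilon$. Since $\epsilon$ is
arbitrary, (\ref{ratio}) follows.

Now $\ell(I,0)$ is the length of the interval $\phi(I)$, so (\ref{ratio})
says that
\[
\partial_1\Phi(K(x,y))=\exp(r(x,y))\,e(x,y).
\]
This partial derivative is continuous and spans $E^u$. The same argument for
$f^{-1}$ shows that $\partial_2\Phi$ is continuous and spans $E^s$. Hence
$\Phi$ is $C^1$ with invertible derivative. \hfill$\Box$

\end{document}
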